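\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Schr\"odinger cats in BEC that survive three-body losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf We show that a Schr\"odinger cat in a Bose-Einstein condensate need not
die with its first three-body recombination event. The cat is a superposition
of opposite currents in a ring of three wells. To leading order, neither the
thermal cloud nor the recombination products can tell its components apart.
From the three-mode master equation we prove that the decoherence rate of $N$
atoms drops from $\gamma N^2+\kappa N/3$ to $O(\gamma N+\kappa)$, where
$\gamma$ and $\kappa$ are the single-atom rates of thermal decoherence and of
three-body loss. For large $N$ and slow losses we find the visibility in closed
form. It stays finite after any fixed fraction of the atoms has recombined. In
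the two-mode approximation, recombination can reduce a cat from $10^4$ to $100$
atoms while its fidelity stays above $0.96$. One-body losses are not
suppressed.}
\end{abstract}

\maketitle

\section{Introduction}

A superposition of macroscopically distinct states lasts until its surroundings
have recorded which of them is present \cite{zurek}. Cavity fields \cite{brune}
and strings of ions \cite{monz} are isolated well enough for this process to be
watched. Bose-Einstein condensates (BEC) offer many more particles, and there
are several proposals for turning them into Schr\"odinger cats \cite{cirac,gs}.
A condensate, however, brings two observers of its own: the thermal cloud, and
the molecules formed in three-body recombination.

Dalvit, Dziarmaga and Zurek \cite{ddz} examined both for the state
$(|N,0\rangle+|0,N\rangle)/\sqrt2$ of atoms with two internal levels. Their
findings amount to the rate
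\begin{equation}\label{old}
t_{\rm dec}^{-1}\simeq\gamma N^2+\kappa N/3 ,
\end{equation}
where $\gamma$ is the rate at which the cloud decoheres one atom and $\kappa$
is the three-body loss rate per atom. They showed that a ``symmetrized'' cloud
leaves the cat in an approximate decoherence-free subspace. They also
identified two limits of this remedy. A $1\%$ mismatch of scattering lengths
restricts the gain in the first term to a factor of about $100$. The second
term is untouched, so one recombination event still destroys the cat.

The closest later work is that of Paw{\l}owski, Spehner and collaborators
\cite{p13,s14,p17}. They protect the transient cats of a two-mode condensate by
tuning the interactions, provided that the losses are concentrated in one mode.
Their numerical examples, with $100$ to $150$ atoms, tolerate a loss of about
$20\%$. When both modes lose atoms equally, they find that one event is again
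fatal. Superpositions of flows in a strongly correlated gas can also survive
the loss of an atom \cite{heb}, but their components are no longer condensates.

Here we construct an approximate decoherence-free subspace for the cloud and
for recombination together. It is spanned by two orthogonal condensates, and
all parts of the trap lose atoms equally. We prove three results.
\begin{itemize}
\item For every $N$, and for comparable interaction and tunneling energies, the
decoherence rate is at most a constant times $\gamma N+\kappa$,
Eq.~(\ref{main}). Both terms of Eq.~(\ref{old}) lose a power of $N$. No
matching of scattering lengths and no symmetrized cloud are needed.
\item In the two-mode approximation, recombination from $N$ down to $N_f$ atoms
costs an infidelity of order $\ln(N/N_f)/N_f$ at most, Eq.~(\ref{twomode}).
\item For large $N$ and slow losses, the coherence is an explicit function of
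the surviving fraction, Eq.~(\ref{law}).
\end{itemize}

Several ingredients are known. Cats of flow states in three wells were proposed
in Refs.~\cite{hbd,dh}, and related states appear in Refs.~\cite{gal,dengis}.
Superpositions of relative phases are known to resist noise that couples to
populations \cite{ferrini}. That an $m$-particle loss is blind to $m$th roots
of unity is used in optical cat codes \cite{mirrahimi}, and the roots of unity
also play a role in Ref.~\cite{s14}. Sorting the environment by an exchange
symmetry is the idea of Ref.~\cite{ddz}; see also Ref.~\cite{buca}. To our
knowledge, the immunity of the three-well cat to recombination and the three
results above are new.

\section{The condensate}

Atoms in a single internal state occupy three identical wells $j=0,1,2$, with
annihilation operators $d_j$, populations $n_j$ and total number $\hat N$. With
$\hbar=1$ the Hamiltonian is
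\begin{equation}\label{H}
H=J\sum_{j,l}d_j^\dagger d_l+\frac U2\sum_jn_j(n_j-1),\qquad J,U>0 .
\end{equation}
The positive sign of $J$ corresponds to half a flux quantum through the ring.
It can be produced by rotation \cite{hbd} or by shaking \cite{struck}. Ordinary
tunneling with attractive interactions would do equally well, since $H\to-H$
only complex conjugates the master equation used below.

Let $\omega=e^{2\pi i/3}$ and introduce flow modes $a,b,c$ by
\begin{equation}
d_j=(c+\omega^ja+\omega^{-j}b)/\sqrt3 .
\end{equation}
With $T=a^\dagger b+b^\dagger c+c^\dagger a$, the density fluctuations are
\begin{equation}\label{delta}
\delta_j\equiv n_j-\hat N/3=(\omega^jT+\omega^{-j}T^\dagger)/3,\qquad
R\equiv T^\dagger T=TT^\dagger=\tfrac32\sum_j\delta_j^2 .
\end{equation}
Up to a function of $\hat N$, which plays no role,
\begin{equation}\label{H2}
H=3Jn_c+\tfrac U3R .
\end{equation}
The modes $a$ and $b$ are degenerate and carry opposite currents. In the basis
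$|n_a,n_b,n_c\rangle$ our cats are
\begin{equation}
|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2,\qquad
|A\rangle=|N,0,0\rangle,\quad|B\rangle=|0,N,0\rangle .
\end{equation}
If $c$ is dropped, Eq.~(\ref{H2}) becomes $Un_an_b/3$ plus a function of
$\hat N$. This is the immiscible two-mode Hamiltonian of Ref.~\cite{ddz}
without the laser coupling. Its symmetry under $a\leftrightarrow b$ now comes
from geometry.

\section{The thermal cloud and the losses}

Recombination is local and Markovian, so in deep wells its jump operators are
$d_j^3$ \cite{jack}. Elastic collisions with the cloud couple to the
populations $n_j$. As in Ref.~\cite{ddz}, we give them the Lindblad form, which
is appropriate for a cloud with a short correlation time. Writing
${\cal D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, we have
\begin{equation}\label{ME}
\dot\rho={\cal L}\rho=-i[H,\rho]+K\sum_j{\cal D}[d_j^3]\rho
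+\gamma\sum_j{\cal D}[n_j]\rho .
\end{equation}
Here the environment learns in which well every event took place. Noise common
to the three wells would add a multiple of ${\cal D}[\hat N]$. This has no
effect, because all operators that we evolve commute with $\hat N$.

We write $N$ for the initial atom number and set
\begin{equation}
g=UN/3,\qquad\kappa=KN^2/3,\qquad\Lambda=\kappa+\gamma N .
\end{equation}
For equally filled wells $\kappa$ is the loss rate per atom. A single atom
loses its coherence between two wells at the rate $\gamma$. We compare with
Eq.~(\ref{old}) at equal values of these single-atom rates.

A Fourier transform over the wells turns the last two terms of Eq.~(\ref{ME})
into
${\cal D}[L_0]+{\cal D}[L_+]+{\cal D}[L_-]
+\frac\gamma3({\cal D}[T]+{\cal D}[T^\dagger])$, where
\begin{equation}\label{Lq}
L_0=\tfrac{\sqrt K}3(a^3+b^3+c^3+6abc),\quad
L_+=\sqrt K(a^2b+b^2c+c^2a),\quad
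L_-=\sqrt K(b^2a+a^2c+c^2b).
\end{equation}

\section{Decoherence-free subspace for recombination}

The operators $L_\pm$ annihilate both $|A\rangle$ and $|B\rangle$, while
\begin{equation}
L_0\,(\alpha|N,0,0\rangle+\beta|0,N,0\rangle)\propto
\alpha|N-3,0,0\rangle+\beta|0,N-3,0\rangle .
\end{equation}
A recombination event therefore makes the cat smaller and does nothing else.
The reason is that three atoms carry the same quasimomentum, zero, whichever
way they circulate. The two components also have the same mean populations, so
the cloud produces no term of order $N^2$.

Three wells are the minimum for this to happen. Take condensates in orbitals
$\phi_A$ and $\phi_B$ with equal loss rates, and choose their relative phase so
that $\int\phi_B^3\phi_A^{*3}\ge0$. One local recombination event multiplies
their coherence by $1-\eta$, where
\begin{equation}\label{eta}
1-\eta=\frac{\int\phi_B^3\phi_A^{*3}}{\int|\phi_A|^6},\qquad
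\eta=\frac{\int|\phi_A^3-\phi_B^3|^2}{2\int|\phi_A|^6}.
\end{equation}
If $\eta=0$, the ratio $\phi_B/\phi_A$ takes only the values
$1,\omega,\omega^2$. Orthogonality then requires that each value be taken on a
region holding one third of the atoms.

The subspace is only approximately decoherence-free \cite{zr,lcw}. The
interactions, the cloud and the evolution between losses all lead out of it,
and we must control these effects over a number of events of order $N$.

Let $X$ exchange wells $1$ and $2$. It exchanges $a$ with $b$, commutes with
$H$, and satisfies $X|\pm\rangle=\pm|\pm\rangle$. We define the visibility by
\begin{equation}
V(t)={\rm tr}\,X\rho_{BA}(t),\qquad
\rho_{BA}(t)=e^{t{\cal L}}\big(|B\rangle\langle A|\big).
\end{equation}
For the initial state $(|A\rangle+e^{i\varphi}|B\rangle)/\sqrt2$, the
$\varphi$-dependent part of $\langle X\rangle$ is $V\cos\varphi$.

The jump operators can be recombined so that all of them commute with $X$
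except two, which anticommute with it:
\begin{equation}\label{odd}
L_{\rm o}=\frac{L_+-L_-}{\sqrt2}=\sqrt{\frac K2}\,(a-b)(c-a)(c-b),\qquad
L_{\rm th}=\sqrt{\frac\gamma2}\,(n_1-n_2).
\end{equation}
The mean number of these odd jumps up to time $t$ is
\begin{equation}\label{nu}
\nu(t)=\int_0^t\langle L_{\rm o}^\dagger L_{\rm o}
+L_{\rm th}^2\rangle\,dt' .
\end{equation}
The operator $\sigma=X\rho_{BA}$ starts from $|A\rangle\langle A|$ and obeys
Eq.~(\ref{ME}) with the signs of $L_{\rm o}\sigma L_{\rm o}^\dagger$ and
$L_{\rm th}\sigma L_{\rm th}$ reversed. Expanding in jumps, we see that $V$ is
the mean of $(-1)^{\text{number of odd jumps}}$ for a system started in
$|A\rangle$. Hence
\begin{equation}\label{Vnu}
1-V(t)\le2\nu(t).
\end{equation}
In the same way, a system started in $|+\rangle$ is found with $X=-1$ with
probability at most $\nu(t)$.

\section{The decoherence rate}\label{sec:rate}

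Let $\mu=\max(g/3J,\,3J/g)$. For all $N\ge3$, all $K,\gamma\ge0$ and all
$t\ge0$, the solution of Eq.~(\ref{ME}) satisfies
\begin{equation}\label{main}
1-V(t)\le250\,\mu\,(\kappa+\gamma N)\,t .
\end{equation}
The cat also stays macroscopic. If $\mu\Lambda t\le1/125$, then for any of the
initial states $|A\rangle$, $|B\rangle$, $|\pm\rangle$,
\begin{equation}\label{size}
\langle(n_a-n_b)^2\rangle\ge\langle\hat N^2\rangle-78\mu N .
\end{equation}
We have not optimized the constants. For $\gamma=0$, Eq.~(\ref{main}) says that
the coherence survives the loss of a fraction of the atoms that does not depend
on $N$.

The proof uses the operators
\begin{equation}
S=n_c+R/N+1,\qquad W=3Jn_c+g(R/N+1).
\end{equation}
By Eq.~(\ref{H2}), $[H,W]=0$. By the definition of $\mu$, both $3JS$ and $gS$
are at most $\mu W$. We first bound the odd jumps by $S$, and then bound the
growth of $W$. Throughout, $\psi$ is a unit vector with a definite atom number
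not exceeding $N$.

{\it Odd jumps.} Since $a^\dagger b=T-c^\dagger a-b^\dagger c$,
\begin{equation}\label{ab}
\|ab\psi\|\le\|a^\dagger b\psi\|\le
\sqrt{\langle R\rangle}+\sqrt{N\langle n_c+1\rangle}+\sqrt{N\langle n_c\rangle}
\le(1+\sqrt2)\sqrt{N\langle S\rangle}.
\end{equation}
Now use $(c-a)(c-b)=ab+(c-a-b)c$. On states with at most $N$ atoms, $a-b$ and
$c-a-b$ have norms at most $\sqrt{2N}$ and $\sqrt{3N}$. Therefore
\begin{equation}
\|L_{\rm o}\psi\|^2\le KN^2(1+\sqrt2+\sqrt3)^2\langle S\rangle
\le54\kappa\langle S\rangle .
\end{equation}
Also $L_{\rm th}^2\le\gamma\sum_j\delta_j^2\le\frac23\gamma NS$. Together,
\begin{equation}\label{oddS}
L_{\rm o}^\dagger L_{\rm o}+L_{\rm th}^2\le54\Lambda S .
\end{equation}

{\it Growth of $W$.} Let ${\cal L}_K^*$ and ${\cal L}_\gamma^*$ be the
Heisenberg forms of the loss and cloud terms, and let
$n^{(p)}=n(n-1)\cdots(n-p+1)$. The cloud conserves each $n_j$ and damps
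$d_j^\dagger d_l$, $j\ne l$, at the rate $\gamma$. Thus
\begin{equation}\label{cloud}
{\cal L}_\gamma^*R=0,\qquad
{\cal L}_\gamma^*n_c=\gamma(\hat N/3-n_c)\le\gamma N/3 .
\end{equation}
A loss in well $j$ occurs at the rate $Kn_j^{(3)}$ and changes $R$ by
$9(1-\delta_j)$. Since $n^{(3)}$ is nondecreasing in $n$ and
$\sum_j\delta_j=0$, we have $\sum_jn_j^{(3)}\delta_j\ge0$. It follows that
\begin{equation}\label{lossR}
{\cal L}_K^*R=9K\sum_jn_j^{(3)}(1-\delta_j)\le9KN^3=27\kappa N .
\end{equation}
Next, $[n_c,d_j^3]=-\sqrt3\,d_j^2c$ gives
\begin{equation}
\langle{\cal L}_K^*n_c\rangle=
-\sqrt3K\,{\rm Re}\sum_j\langle n_j^{(2)}d_j\psi|c\psi\rangle .
\end{equation}
Write $n_j^{(2)}=\bar n(\bar n-1)+(n_j+\bar n-1)\delta_j$ with
$\bar n=\hat N/3$. Because $\sum_jd_j=\sqrt3c$ and $\bar n(\bar n-1)\ge-1/4$,
the first part contributes at most
$\frac34K\langle n_c\rangle\le\kappa\langle S\rangle$. In the second part,
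$|n_j+\bar n-1|\le4N/3$ and $\delta_jd_j=d_j(\delta_j-\frac23)$. Moreover
$\sum_j\|(\delta_j-\frac23)\psi\|\le\sqrt{2\langle R\rangle+4}$ by the
Cauchy-Schwarz inequality. The second part is therefore at most
\begin{equation}
\sqrt3K\,\tfrac43N^{3/2}\sqrt{2\langle R\rangle+4}\,\sqrt{\langle n_c\rangle}
\le4\sqrt6\,\kappa\sqrt{\langle R/N+1\rangle\langle n_c\rangle}
\le5\kappa\langle S\rangle .
\end{equation}
So ${\cal L}_K^*n_c\le6\kappa S$. With Eqs.~(\ref{cloud}) and (\ref{lossR}),
\begin{equation}\label{gron}
{\cal L}^*W\le18J\Lambda S+27\kappa g\le33\mu\Lambda W .
\end{equation}

Each of the four initial states has $\langle W\rangle=2g$. Hence
$\langle S\rangle\le2\mu e^{y}$, where $y=33\mu\Lambda t$.
Equations~(\ref{Vnu}) and (\ref{oddS}) now give
$1-V\le216\mu\Lambda t\,(e^y-1)/y$. For $\mu\Lambda t\le1/125$ the last factor
is below $1.15$, which proves Eq.~(\ref{main}). At later times the right-hand
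side of Eq.~(\ref{main}) exceeds $2$ and there is nothing to prove.

For $\mu\Lambda t\le1/125$ we also have $\langle S\rangle\le3\mu$, and so
$\langle n_an_b\rangle\le18\mu N$ by Eq.~(\ref{ab}). Equation~(\ref{size})
follows from $(n_a-n_b)^2\ge\hat N^2-2Nn_c-4n_an_b$.

\section{The cat in two modes}

Much more is true in the two-mode approximation, in which $c$ is dropped. This
is the secular limit $J\to\infty$ of Eq.~(\ref{ME}) at fixed $N$. We consider
recombination alone, $\gamma=0$. With $k=K/9$ the jump operators are
\begin{equation}
L_0=\sqrt k\,(a^3+b^3),\qquad L_+=3\sqrt k\,a^2b,\qquad L_-=3\sqrt k\,ab^2 .
\end{equation}
The Hamiltonian may be any symmetric function of $n_a$ and $n_b$.

Start from $|+\rangle$, and stop the evolution when the atom number reaches
$N_f$. We take $9\le N_f<N$, with $N-N_f$ a multiple of three. Let $F(t)$ be
the probability that the remaining atoms, whatever their number $M$, are in the
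state $(|M,0\rangle+|0,M\rangle)/\sqrt2$. Then at all times
\begin{equation}\label{twomode}
1-F(t)\le\frac{3}{4(N_f-1)}\,\ln\frac{N-8}{N_f-8}.
\end{equation}
If the evolution is not stopped, one adds the probability that at most $N_f$
atoms are left. For $N=10^4$ and $N_f=100$ the right-hand side is below
$0.036$, although $3300$ recombination events separate the two numbers.

To prove this we follow $Q=n_an_b$, which commutes with $H$ and $X$. The cat is
the only state of $M$ atoms with $Q=0$ and $X=1$. In the basis $|m,l\rangle$
with $m+l=M\ge12$, the operator ${\cal L}^*Q$ has diagonal elements
$-k\Delta$, where
\begin{align}
\Delta&=3l\,m^{(3)}+3m\,l^{(3)}+9m^{(2)}l\,(m+2l-2)+9l^{(2)}m\,(l+2m-2)
\nonumber\\
&=6Q\,(2M^2-9M+8+2Q)\ \ge\ 12(M-2)^2Q .
\end{align}
The last step uses the fact that $Q\ge M-1$ unless $Q=0$. The only other
elements come from $-\frac32k\,(a^{\dagger3}\hat Nb^3+{\rm h.c.})$. They link
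$|m,l\rangle$ to $|m-3,l+3\rangle$ and equal $-kt_l$, with
\begin{equation}
t_l=\tfrac32(M-3)\sqrt{m^{(3)}(l+3)^{(3)}} .
\end{equation}

Let $Q_l=l(M-l)$, and suppose first that $l\ge1$ and $p=m-3\ge1$. Then
\begin{equation}
\frac{m^{(3)}(l+3)^{(3)}}{Q_lQ_{l+3}}
=\Big(p+3+\frac2p\Big)\Big(l+3+\frac2l\Big)\le(p+5)(l+5)\le\frac{(M+7)^2}4 .
\end{equation}
Since $(M-3)(M+7)\le4(M-2)^2$, any amplitudes $\psi_l$ satisfy
\begin{equation}
2t_l|\psi_l\psi_{l+3}|\le3(M-2)^2\big(Q_l|\psi_l|^2+Q_{l+3}|\psi_{l+3}|^2\big).
\end{equation}
For the link at $l=0$, and likewise for its mirror image, we use instead
\begin{equation}
2t_0|\psi_0\psi_3|\le3(M-2)^2Q_3|\psi_3|^2+\frac{t_0^2|\psi_0|^2}{3(M-2)^2Q_3},
\qquad\frac{t_0^2}{3(M-2)^2Q_3}\le\tfrac32M(M-1).
\end{equation}
Each basis state belongs to at most two links. Summing over links gives
\begin{equation}\label{drift}
{\cal L}^*Q\le\tfrac32kM(M-1)-6k(M-2)^2Q .
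\end{equation}
The negative term shows that recombination also repairs the cat, by
preferentially removing atoms that circulate the wrong way.

The total jump rate is the restriction of $K\sum_jn_j^{(3)}$ to $n_c=0$. By
convexity it is at least $kM(M-3)(M-6)$. The mean time spent with $M$ atoms is
at most the inverse of this rate. We integrate Eq.~(\ref{drift}), using
$\langle Q\rangle_0=0$ and $(M-1)(M-8)\le(M-3)(M-6)$, and obtain
\begin{equation}\label{budget}
\langle Q\rangle_t+6k\int_0^t\langle(\hat N-2)^2Q\rangle_>\,dt'
\le\frac32\sum_{M}\frac1{M-8}\le\frac12\ln\frac{N-8}{N_f-8}.
\end{equation}
The sum runs over $M=N_f+3,N_f+6,\dots,N$, and the subscript $>$ restricts the
expectation to these sectors.

The probability that $Q\ne0$ is at most $\langle Q\rangle_t/(N_f-1)$. The
probability that $X=-1$ is at most $\nu(t)$. Since
$L_{\rm o}^\dagger L_{\rm o}\le L_+^\dagger L_++L_-^\dagger L_-=9k(\hat N-2)Q$,
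this is at most $3/[2(N_f+1)]$ times the second term of Eq.~(\ref{budget}).
Adding the two probabilities proves Eq.~(\ref{twomode}).

\section{Large condensates}

We return to three modes and to $\gamma\ge0$, and determine the coherence
itself. In the sector with $M=xN$ atoms, we identify $|M-m-l,m,l\rangle$ with
the Fock state $|m,l\rangle$ of the modes $b$ and $c$. Near the condensate $a$
the Hamiltonian takes the Bogoliubov form
\begin{equation}
H_2=3Jc^\dagger c+gx\,w^\dagger w,\qquad w=b+c^\dagger .
\end{equation}
It is diagonalized by $b=u\beta-v\zeta^\dagger$ and $c=u\zeta-v\beta^\dagger$,
where
\begin{equation}
u=\frac{s+1}{2\sqrt s},\qquad v=\frac{s-1}{2\sqrt s},\qquad
s(x)=\sqrt{1+\frac{4gx}{3J}} .
\end{equation}
The quasiparticles $\beta$ and $\zeta$ have energies
$\epsilon_\mp=\frac32J(s\mp1)$, and $w=(\beta+\zeta^\dagger)/\sqrt s$. We write
$|m,l)$ for their Fock states. The dressed components of the cat are
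$|A_M\rangle$, the normalized restriction of $|0,0)$ to the sector, and
$|B_M\rangle=X|A_M\rangle$.

Start from $\rho_{BA}=|B_N\rangle\langle A_N|$ and stop when the atom number
reaches $N_f$. No record of the individual events is kept. Let $N\to\infty$
with $g,J,\kappa>0$ and $\gamma N$ fixed, and with $N_f/N\to x_f\in(0,1)$.
Then, in trace norm,
\begin{equation}\label{limit}
\limsup_{N\to\infty}\big\|\,\rho_{BA}-{\cal V}(x_f)\,
|B_{N_f}\rangle\langle A_{N_f}|\,\big\|_1\le C\,\frac\kappa J ,
\end{equation}
where $C$ depends only on $g/J$, $\gamma N/\kappa$ and $x_f$, and
\begin{equation}\label{law}
{\cal V}(x)=e^{-3[s(1)-s(x)]}\left(\frac{1+s(1)}{1+s(x)}\right)^{6}
\exp\left(-\frac{2\gamma N}{3\kappa}\int_x^1\frac{dy}{y^2s(y)}\right).
\end{equation}
For slow losses, $\kappa\ll J$, the visibility is thus ${\cal V}$.
Equation~(\ref{limit}) also shows that no observable other than $X$ could
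reveal more coherence.

{\it One sector at a time.} The part of $\sigma=X\rho_{BA}$ with $M$ atoms
obeys $\dot\sigma_M=-{\cal R}_M\sigma_M+{\cal J}_{M+3}\sigma_{M+3}$, where
\begin{align}
{\cal J}_M\sigma&=L_0\sigma L_0^\dagger+L_+\sigma L_-^\dagger
+L_-\sigma L_+^\dagger ,\nonumber\\
{\cal R}_M\sigma&=i[H,\sigma]+\tfrac12\sum_{q=0,\pm}\{L_q^\dagger L_q,\sigma\}
-\tfrac\gamma3\big(T\sigma T+T^\dagger\sigma T^\dagger-\{R,\sigma\}\big).
\end{align}
For $M\ge7$ the loss rate is strictly positive, so ${\cal R}_M$ is invertible.
The map from arrival in sector $M$ to arrival in sector $M-3$ is
${\cal J}_M{\cal R}_M^{-1}$. It is a quantum channel, preceded and followed by
left multiplication by $X$, so it cannot increase the trace norm. The errors of
a trial solution therefore at most add up.

{\it Expansion in $N$.} Put $r_M=KM^3/9=\kappa x^2M/3$ and ${\cal E}=n_b+n_c$.
In our identification $a$ acts as $\sqrt{M-{\cal E}}$. Equations (\ref{H2}) and
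(\ref{Lq}) then give
\begin{gather}
H=H_2+O(N^{-1/2}),\qquad T=\sqrt M\,[w+O(N^{-1/2})],\nonumber\\
L_+=x\sqrt{3\kappa}\;b+O(N^{-1/2}),\qquad
L_-=x\sqrt{3\kappa}\;c+O(N^{-1/2}),\nonumber\\
L_0=\sqrt{r_M}\,\big[1+Y/M+O(N^{-3/2})\big],\qquad
Y=6bc-\tfrac32({\cal E}+1).\label{expand}
\end{gather}
We apply these only to finitely many vectors $|m,l)$. Their amplitudes, and the
$x$-derivatives of these amplitudes, decay exponentially in ${\cal E}$,
uniformly for $0\le x\le1$. Cutting them off at ${\cal E}=M/2$ costs an
exponentially small error. Below the cutoff, the Taylor remainders are bounded
by polynomials in ${\cal E}$. The estimates (\ref{expand}), and those for the
adjoints and products, therefore hold in norm on these vectors.

Let $\tau(x)$ be a finite combination of operators $|m,l)(m',l'|$ with smooth
coefficients. Define the trial solution
$\tau_M=r_M^{-1}{\cal R}_M\tau(M/N)$, which equals $\tau(M/N)+O(1/N)$.
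Inserting Eq.~(\ref{expand}), we find its error in one step:
\begin{equation}\label{defect}
{\cal J}_M{\cal R}_M^{-1}\tau_M-\tau_{M-3}
=r_M^{-1}\big(-i[H_2,\tau]+{\cal G}\tau\big)+O(N^{-3/2}),
\end{equation}
with
\begin{align}
{\cal G}\tau={}&\kappa x^2\Big(x\,\partial_x\tau+[bc-b^\dagger c^\dagger,\tau]
+3b\tau c^\dagger+3c\tau b^\dagger-\tfrac32\{{\cal E},\tau\}\Big)\nonumber\\
&+\tfrac13\gamma Nx\Big(w\tau w+w^\dagger\tau w^\dagger
-\{w^\dagger w,\tau\}\Big).
\end{align}
The derivative comes from the step $3/N=\kappa x^3/r_M$ in $x$. The commutator
comes from
$Y\tau+\tau Y^\dagger-\frac12\{Y+Y^\dagger,\tau\}=\frac12[Y-Y^\dagger,\tau]$.

{\it The trial solution.} Let $P=|0,0)(0,0|$. The Bogoliubov transformation
gives
\begin{gather}
b|0,0)=-v|0,1),\quad c|0,0)=-v|1,0),\quad
{\cal E}|0,0)=2v^2|0,0)-2uv|1,1),\nonumber\\
w|0,0)=s^{-1/2}|0,1),\quad w^\dagger|0,0)=s^{-1/2}|1,0),\quad
w^\dagger w|0,0)=s^{-1}\big[|0,0)+|1,1)\big].
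\end{gather}
Both $\partial_x|0,0)$ and $(bc-b^\dagger c^\dagger)|0,0)$ are proportional to
$|1,1)$. Consequently
\begin{equation}\label{Gamma}
{\cal G}P=-\Gamma P+\Theta,\qquad
\Gamma(x)=6\kappa x^2v^2+\frac{2\gamma Nx}{3s},
\end{equation}
where $\Theta$ is a combination of $|1,1)(0,0|$, $|0,1)(1,0|$ and their
adjoints, with coefficients $O(\kappa)$.

These operators oscillate under $H_2$ at the frequencies
$\epsilon_++\epsilon_-=3Js$ and $\epsilon_+-\epsilon_-=3J$. Dividing by the
frequencies, as in ordinary first-order averaging, we obtain a smooth $\chi(x)$
with $i[H_2,\chi]=\Theta$. Both $\chi$ and $\partial_x\chi$ are $O(\kappa/J)$.
Now choose
\begin{equation}
\tau={\cal V}\,(P+\chi),\qquad
\kappa x^3\,\partial_x{\cal V}=\Gamma\,{\cal V},\qquad{\cal V}(1)=1 .
\end{equation}
The bracket in Eq.~(\ref{defect}) reduces to
${\cal V}(\Gamma+{\cal G})\chi=O(\kappa^2/J)$. There are $O(N)$ steps, and
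\begin{equation}
\sum_Mr_M^{-1}\to t_f=\frac{x_f^{-2}-1}{2\kappa}.
\end{equation}
The accumulated error is thus $O(\kappa/J)+O(N^{-1/2})$. The mismatches due to
$\chi$ at the two ends are also $O(\kappa/J)$. This proves Eq.~(\ref{limit}).
Finally, $6v^2dx/x=3(s-1)\,ds/(s+1)$, and integration gives Eq.~(\ref{law}).

{\it Fixed time.} Up to the same error, ${\cal V}(x_f)$ is also the visibility
at the fixed time $t_f$, with no monitoring at all. To see this, start from
$|A_N\rangle$. By Eq.~(\ref{gron}), $\langle S\rangle$ is bounded on finite
time intervals, uniformly in $N$. Moreover
$\sum_jn_j^{(3)}=\hat N^3/9+O(N^2+NR)$. With $\hat x=\hat N/N$ and
$x(t)=(1+2\kappa t)^{-1/2}$, it follows that
\begin{equation}
\frac d{dt}\langle(\hat x-x)^2\rangle
=-2\kappa\langle(\hat x-x)(\hat x^3-x^3)\rangle+O(1/N)\le O(1/N).
\end{equation}
The arrival time therefore tends to $t_f$ in probability. Odd jumps have a
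bounded mean rate by Eq.~(\ref{oddS}), so the probability of one between these
two times tends to zero.

Let us put in some numbers. For $\gamma=0$ and $g=J$, Eq.~(\ref{law}) gives
${\cal V}>0.83$ however large a fraction has been lost. For $\gamma=0$ and
$g\ll J$, the whole decay of the condensate costs only
$1-{\cal V}\simeq g^2/3J^2$. When the cloud is present it pays to raise the
interaction, which squeezes the populations that the cloud observes. The
initial rate $\Gamma(1)$ is smallest at $g/J=\gamma N/3\kappa$, where
\begin{equation}
t_{\rm dec}^{-1}=3\kappa\left(\sqrt{1+\frac{4\gamma N}{9\kappa}}-1\right)
\le2\sqrt{\kappa\gamma N}.
\end{equation}
This should be compared with Eq.~(\ref{old}).

\section{Other sources of decoherence}

The results above are exact statements about Eq.~(\ref{ME}) and its two-mode
limit. For effects outside this equation we offer only estimates.

\begin{itemize}
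\item One- and two-body losses: these do distinguish the two flows. A one-body
loss rate $\kappa_1$ adds the odd jump operator $\sqrt{\kappa_1/2}\,(a-b)$, and
hence a decoherence rate $\kappa_1N$. Inelastic collisions with the cloud act
in a similar way. A good vacuum and a dilute cloud are still needed. In this
respect the schemes of Refs.~\cite{p13,p17}, which can compensate such losses
in one mode, are complementary to ours.

\item Overlap of the wells: real orbitals $\phi_j$ have tails in the
neighboring wells. To leading order in the overlap, Eq.~(\ref{eta}) gives
$\eta\simeq\frac{27}2\int\phi_0^4(\phi_1-\phi_2)^2/\int\phi_0^6$. This caps the
number of tolerated events at about $1/\eta$. The cap grows exponentially with
the barrier, but $J$ falls at the same time. The interaction must then be
reduced to keep $g/J$ moderate, and it must in any case be weak enough for one
orbital per well to suffice.

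\item Imperfect rings: an asymmetry that shifts the phases of the wells by
$\theta$ gives $\eta\sim\theta^2$. A fluctuating rotation of the ring couples
to $n_a-n_b$ and dephases the cat collectively. Uniform magnetic fields and
unequal scattering lengths play no role, since there is only one internal
state.
\end{itemize}

\section{Discussion}

We have asked whether the first recombination event must end the life of a
condensate cat, and found that it need not. If the two components have the same
cube of the wave function, the molecules carry away almost no information about
which one is present. The same choice equalizes the densities and removes the
$N^2$ term due to the cloud. Within Eq.~(\ref{ME}), what remains for large $N$
and slow losses is the creation of single quasiparticles, at the rate
$\Gamma$ of Eq.~(\ref{Gamma}).

Schemes for generating flow cats in three wells are given in
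Refs.~\cite{hbd,dh}. Our bounds concern a cat that has already been made. The
states visited during its preparation are in general not protected, so that
stage must still be fast compared with the usual decoherence times.

Detection takes two kinds of runs. In the first, the quasimomentum distribution
is imaged after expansion, to check that nearly all atoms circulate in the same
direction. In the second, wells $1$ and $2$ are mixed on a beam splitter and
the atoms in the mode $(d_1-d_2)/\sqrt2$ are counted. The parity of this number
is $X$, so single-atom resolution is required. Since $X$ reverses the flow, a
large $\langle X\rangle$ certifies coherence between the two directions. The
signature of the protection would be parity fringes that persist in runs where
many atoms are seen to be missing.

\end{document}
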